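# Unlinking monotone Lagrangian tori without Floer homology or symplectic field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimitroglou Rizell and Evans proved that a monotone Lagrangian torus in a subcritical Stein manifold is null-homologous in the complement of any disjoint monotone torus whose monotonicity constant is at least as large. Their proof uses Floer homology and the compactness theorem of symplectic field theory (SFT). We give a proof that uses neither. SFT compactness is replaced by Stokes' theorem and Parseval's identity. Floer homology is replaced by a parity count based on the centre of mass of a loop in a torus. We also recover their unknotting theorem for tori.

## 1. Introduction

Lagrangian submanifolds are closed, connected and embedded. A Lagrangian $L\subset (X,\omega)$ is *$K$-monotone*, with $K>0$, if $\omega=K\mu$ on $\pi_2(X,L)$, where $\mu$ is the Maslov index. A *subcritical Stein manifold* is a complex $n$-manifold with an exhausting strictly plurisubharmonic Morse function $\phi$ whose critical points have index less than $n$. Its symplectic form is $-dd^c\phi$.

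**Theorem 1** (Dimitroglou Rizell–Evans [DE, Theorem A]). *Let $L_1,L_2$ be disjoint Lagrangian tori in a subcritical Stein manifold $X$ of complex dimension $n$. Suppose that $L_i$ is $K_i$-monotone and $0<K_1\le K_2$. Then $[L_1]=0$ in $H_n(X\setminus L_2;\mathbb Z)$.*

### The known proof

The proof in [DE] fills $L_1$ by holomorphic discs that miss $L_2$. It has two hard steps.

1. *The boundaries of some family of Maslov index 2 discs cover $L_1$ with nonzero degree.* This is quoted from Floer theory. Buhovsky [Bu] uses Oh's spectral sequence and the quantum product; see also [FOOO]. Damian [Da], sharpened by Evans and Kędra [EK], uses Floer homology on the universal cover.
2. *For a suitable almost complex structure these discs miss $L_2$.* One stretches the neck around $L_2$, applies SFT compactness [BEHWZ] for curves with boundary in a Morse–Bott setting, and examines the limiting building.

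This is the only proof in all dimensions that I know of. Côté's refinements in $\mathbb R^4$ [Co] also use SFT. The Luttinger surgery method of Borrelli [Bo] and Nemirovski [Ne] treats a different question, the self-linking of $S^1\times S^{n-1}$.

### What is new

We keep this outline and give a new, direct proof of each step.

* **Avoidance (§2).** We use one explicit constant complex structure near $L_2$. By Stokes' theorem, the part of a small disc near $L_2$ is simply connected. It therefore lifts to $\mathbb C^n$, where a power series shows that its area is too large. No limit is taken.
* **Degree (§3).** We map Gromov's space of perturbed discs to $L_1$ by the centre of mass of the boundary loop. This map sees a bubble only through its position and its boundary homology class. A dimension count discards everything except single Maslov 2 bubbles, and a parity count finishes the proof.

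The analysis we quote is the basic theory of compact holomorphic discs: transversality, orientability, Gromov compactness and gluing at one boundary node. It is stated as (S1)–(S4) in §3. Results of the same kind underlie step 1 of the known proof.

Sections 2–4 prove Theorem 1. Sections 5 and 6 are supplements on unknotting and on Lagrangians other than tori. No result of [DE] is used.

**Borrowed ideas.** Lemma 2 is an elementary counterpart of the area count in [DE]; compare [CM]. The positivity of the Liouville form along level curves is used as in [AS, Lemma 7.2]. It is well known that the universal cover of a neighbourhood of a Lagrangian torus contains large symplectic balls. The perturbed equation is Gromov's [Gr], in the form used by Oh [Oh]. Viewing its solutions as a chain in the free loop space is Fukaya's idea [Fu].

**Notation.** $D$ is the closed unit disc. Almost complex structures on $X$ are $\omega$-compatible. We put
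$$A(L)=\inf\{\omega(\beta):\beta\in\pi_2(X,L),\ \omega(\beta)>0\}.$$
If $L$ is orientable then Maslov indices are even, so $K$-monotonicity gives $A(L)\ge 2K$. A *Weinstein neighbourhood* of $L$ is a closed disc bundle in $T^*L$, symplectically embedded in $X$ with zero section $L$. On it $\omega=d\lambda$, where $\lambda=p\,dq$.

## 2. Small discs miss a torus

In this section $X$ is any symplectic manifold.

**Lemma 2.** *Let $U$ be a Weinstein neighbourhood of a Lagrangian $L$, and let $u:D\to X$ be a $J$-holomorphic disc of area at most $A(L)$. Let $S\subset\operatorname{int}D$ be a compact connected domain with smooth boundary, such that $u(S)\subset U$ and $u^*\lambda$ is positive on the oriented boundary $\partial S$. Then $S$ is a disc.*

*Proof.* Otherwise $S$ has a hole: a boundary circle $\gamma$ bounds a disc $D'\subset D$ with $D'\cap S=\gamma$. Extend $u|_{D'}$ by the cylinder joining $u(\gamma)$ radially to the zero section. This gives a disc with boundary on $L$. Since $\lambda$ vanishes on $L$, its area is
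$$a=\int_{D'}u^*\omega+\int_\gamma u^*\lambda ,$$
where $\gamma$ is oriented as part of $\partial S$. The outer boundary circle of $S$ also contributes positively to $\int_{\partial S}u^*\lambda$, so
$$0<\int_\gamma u^*\lambda<\int_{\partial S}u^*\lambda=\int_S u^*\omega .$$
As $u^*\omega\ge0$, we get $0<a<\int_Du^*\omega\le A(L)$. This contradicts the definition of $A(L)$. ∎

**Proposition 3.** *Let $L\subset X$ be a Lagrangian torus and let $E$ be a real number with $0<E\le A(L)$. There are an arbitrarily small Weinstein neighbourhood $U$ of $L$ and an almost complex structure $J_U$ near $U$ with the following property. If $J=J_U$ on $U$, then every $J$-holomorphic disc with boundary outside $U$ and area at most $E$ is disjoint from $L$.*

*Proof.* Take any Weinstein neighbourhood $U=\{|p|\le\rho\}$, with $q\in\mathbb R^n/\mathbb Z^n$. Choose $N>0$ with $\pi(N\rho)^2>E$. The symplectic coordinates $x=Np$, $y=q/N$ identify $U$ with
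$$\{x+iy:\ |x|\le N\rho\}\subset\mathbb C^n/\,iN^{-1}\mathbb Z^n .$$
Let $J_U$ be multiplication by $i$. Then $\lambda=x\,dy$ and $\lambda\circ J_U=\tfrac12\,d|x|^2$.

Suppose that $u$ is a disc as in the statement and $u(z_0)\in L$. By Sard's theorem, $|x\circ u|$ has a regular value $R\in(0,N\rho)$ with $\pi R^2>E$. Let $S$ be the component of $u^{-1}\{|x|\le R\}$ containing $z_0$. It is a compact smooth domain in $\operatorname{int}D$. If $\nu$ is its outward normal, then $i\nu$ orients $\partial S$, and
$$u^*\lambda(i\nu)=\lambda(J\,du(\nu))=\tfrac12\,\partial_\nu|x\circ u|^2>0 .$$
By Lemma 2, $S$ is a disc.

Hence $u|_S$ lifts to a holomorphic map $h:S\to\mathbb C^n$. After an imaginary translation, $h(z_0)=0$. On $\partial S$ we have $|h|\ge|\operatorname{Re}h|=R$. Identify $(S,z_0)$ with $(D,0)$ by a Riemann map and write $h=\sum_{k\ge1}a_kz^k$. Then
$$E\ \ge\ \int_Su^*\omega\ =\ \pi\sum_{k\ge1}k|a_k|^2\ \ge\ \pi\sum_{k\ge1}|a_k|^2\ =\ \frac12\int_0^{2\pi}|h(e^{i\theta})|^2\,d\theta\ \ge\ \pi R^2 .$$
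This contradicts the choice of $R$. ∎

## 3. Discs of Maslov index 2

In this section $X$ is the completion of a Liouville domain, and $L=\mathbb R^n/\mathbb Z^n\subset X$ is a monotone Lagrangian torus that is displaced by a compactly supported Hamiltonian isotopy.

We take $J$ cylindrical at infinity, so the maximum principle keeps all curves in a compact set. Since $\omega$ is exact, there are no nonconstant holomorphic spheres. We allow $J$ to be prescribed on a compact set $U$ disjoint from $L$.

### 3.1. Standard facts

Let $\widetilde{\mathcal M}$ be the space of $J$-holomorphic maps $(D,\partial D)\to(X,L)$ of Maslov index 2, and let $G=\operatorname{Aut}(D)$.

> **(S1)** For generic $J$ with the prescribed values on $U$, the space $\widetilde{\mathcal M}$ is a transversally cut out, orientable manifold of dimension $n+2$, possibly empty. The group $G$ acts on it freely and properly, with compact quotient.

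Indeed, these discs have the least possible positive area. So they cannot bubble [Fr], and their injective points are dense [La]. Thus perturbing $J$ near $L$ gives transversality [MS, Ch. 3]. Orientability holds because $L$ is spin [FOOO, Ch. 8].

Fix such a $J$. The compact orientable $(n+1)$-manifold $\mathcal D=\widetilde{\mathcal M}\times_GD$ has boundary $\mathcal M=\widetilde{\mathcal M}\times_G\partial D$. It has an evaluation map
$$\operatorname{ev}:(\mathcal D,\mathcal M)\to(X,L),\qquad [v,z]\mapsto v(z).$$
For $b\in H_1(L;\mathbb Z)=\mathbb Z^n$, let $\mathcal D_b$ and $\mathcal M_b=\partial\mathcal D_b$ be the open and closed parts where the boundary loop of $v$ has class $b$.

Next consider Gromov's equation, with compactly supported inhomogeneous terms $\nu_\sigma$:
$$\bar\partial_Ju=\nu_\sigma(z,u),\qquad u:(D,\partial D)\to(X,L),\qquad \sigma\in[0,1]. \tag{1}$$
Put $\nu_0=0$. At $\sigma=0$ the only solutions with $\mu(u)\le0$ are then the constants, which are regular.

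Choose $\nu_1$ so that at $\sigma=1$ there are no solutions with $\mu(u)\le0$. We recall how this is done. Let the time-one map of $H$ displace $L$. Identify $D\setminus\{\pm1\}$ with $\mathbb R\times[0,1]$ and use the equation
$$\partial_su+J\bigl(\partial_\tau u-\chi(s)X_{H_\tau}(u)\bigr)=0 .$$
Here $\chi$ has compact support, equals 1 on $[-T,T]$, and is monotone on either side. Integration by parts gives
$$\int|\partial_su|^2\le\int u^*\omega+2\max|H| .$$
If $\mu(u)\le0$ then $\int u^*\omega\le0$. So some path $u(s,\cdot)$ from $L$ to $L$ satisfies $\|\partial_\tau u-X_H\|_{L^2}^2\le\max|H|/T$. If such paths existed for arbitrarily large $T$, they would subconverge to a Hamiltonian chord from $L$ to $L$. There is no such chord, so any large $T$ works.

Identify $\partial D$ with $S^1=\mathbb R/\mathbb Z$, and write $u(t)$ for boundary values. For $k\ge0$ define
$$\mathcal N_k=\{(\sigma,u)\text{ solving (1)}:\ \mu(u)=-2k\},$$
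and let
$$Q=\{(\sigma,u,t,v)\in\mathcal N_1\times S^1\times\mathcal M:\ u(t)=\operatorname{ev}(v)\}.$$
Thus $Q$ consists of the configurations of total Maslov index 0 with a single Maslov 2 bubble. For a generic path $\nu_\sigma$ with the chosen ends, the following hold.

> **(S2) Transversality.** Each $\mathcal N_k$ is a smooth manifold of dimension $n+1-2k$. Only $\mathcal N_0$ has boundary, namely the copy of $L$ formed by the constant maps at $\sigma=0$. The fibre product $Q$ is transverse, so it is a smooth $n$-manifold.
>
> **(S3) Compactness.** Every sequence in $\mathcal N_0$ has a Gromov convergent subsequence. The limit is some $(\sigma,u)\in\mathcal N_k$ with trees of $J$-holomorphic discs attached at points $t_1,\dots,t_m\in S^1$. The trees have total Maslov index $2k$, so $m\le k$. Convergence to $u$ is smooth away from the $t_j$. After reparametrisation, the boundary loops converge uniformly to the boundary loop of the nodal curve. If $k=0$ the limit lies in $\mathcal N_0$, and if $k=1$ it lies in $Q$.
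>
> **(S4) Gluing.** With the Gromov topology, $\mathcal N^+=\mathcal N_0\cup Q$ is a topological $(n+1)$-manifold with boundary $L\sqcup Q$. It need not be compact.

Statement (S2) is the Sard–Smale argument for inhomogeneous terms, which needs no injectivity hypothesis; see [Gr] and [MS, Ch. 8 and §9.2]. Passing to graphs turns solutions of (1) into holomorphic discs in $D\times X$ with boundary on $\partial D\times L$. So (S3) is Gromov compactness for discs [Gr, Fr], and (S4) is the gluing of two regular discs at one transverse boundary node [FOOO, §7.1], [BCo, §4]. Detailed treatments of this gluing for Gromov's equation are in [Ab] and [ES].

None of these facts is special to tori, and none asserts that a nonconstant disc exists.

### 3.2. The centre of mass

**Proposition 4.** *For some $b$, the map $\operatorname{ev}:\mathcal M_b\to L$ has odd degree.*

*Proof.* Given $u:(D,\partial D)\to(X,L)$, lift its boundary loop to a path $\tilde u:[0,1]\to\mathbb R^n$ and set
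$$c(u)=\int_0^1\tilde u(t)\,dt\ \in\ \mathbb R^n/\mathbb Z^n=L .$$
This does not depend on the lift. It defines a smooth map on each $\mathcal N_k$, and it is the identity on the constant discs.

*Step 1: bubbling.* Let $u_i$ converge as in (S3). Suppose that the tree at $t_j\in[0,1)$ has total boundary class $b_j\in\mathbb Z^n$. By (S3), suitable lifts $\tilde u_i$ are uniformly bounded and converge almost everywhere to $\tilde u(t)+\sum_{t_j<t}b_j$. Dominated convergence gives
$$c(u_i)\longrightarrow c(u)-\sum_{j=1}^mt_jb_j\quad\text{in }\mathbb R^n/\mathbb Z^n. \tag{2}$$
In particular, $c$ extends continuously from $\mathcal N_0$ to $\mathcal N^+$. On $Q$ the extension is the smooth map
$$c(\sigma,u,t,v)=c(u)-tb\qquad\text{for }v\in\mathcal M_b. \tag{3}$$

*Step 2: the other limits are negligible.* Let
$$Z=\bigcap_{C\subset\mathcal N^+\text{ compact}}\overline{c(\mathcal N^+\setminus C)} .$$
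This set is closed, and $c:\mathcal N^+\to L$ is proper over $L\setminus Z$.

Since $\mathcal N_0$ is dense in $\mathcal N^+$, each point of $Z$ is the limit of $c$ along a sequence in $\mathcal N_0$ that leaves every compact subset of $\mathcal N^+$. A Gromov limit of such a sequence has $k\ge2$. By (2), $Z$ is therefore covered by the images of countably many smooth maps
$$\mathcal N_k\times(S^1)^m\to L,\qquad k\ge2,\quad m\le k .$$
Their domains have dimension $n+1-2k+m\le n-1$. So $Z$ has measure zero.

*Step 3: parity.* Choose a regular value $w\notin Z$ of $c|_Q$, and an open ball $B\ni w$ disjoint from $Z$. The map $c^{-1}(B)\to B$ is proper, and its domain is an $(n+1)$-manifold with boundary. By bordism invariance, its restriction to the boundary has degree zero mod 2. So $w$ has a finite, even number of preimages in $L\sqcup Q$. Exactly one lies in $L$. Hence an odd number lie in $Q$.

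Formula (3) depends on $v$ only through $b$. The preimage of $w$ in $Q$ is therefore a disjoint union of sets of the form
$$\{(\sigma,u,t)\}\times\{v\in\mathcal M_b:\ \operatorname{ev}(v)=u(t)\} .$$
One of these sets has odd cardinality. At any of its points, a vector in $\ker d(\operatorname{ev}|_{\mathcal M_b})$ is tangent to $Q$ and is killed by $dc$. It vanishes because $w$ is a regular value and $\dim Q=n$. Thus $u(t)$ is a regular value of $\operatorname{ev}|_{\mathcal M_b}$ with an odd number of preimages. ∎

## 4. Proof of Theorem 1

Choose a regular sublevel set $W$ of $\phi$ containing both tori in its interior. The completion of $W$ deformation retracts onto $W$. So the tori are monotone in it with the same constants, and a null-homology in the complement of $L_2$ can be pushed into $W\setminus L_2$. We may therefore replace $X$ by this completion.

Every compact subset of a complete subcritical Stein manifold is displaced by a compactly supported Hamiltonian isotopy [BCi, Lemma 3.2]. So §3 applies to $L_1$. Also, $X$ has the homotopy type of a complex of dimension less than $n$. The exact sequence of the pair and duality give
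$$H_n(X\setminus L_2;\mathbb Z)\cong H_{n+1}(X,X\setminus L_2;\mathbb Z)\cong H^{n-1}(L_2;\mathbb Z), \tag{4}$$
which is torsion-free.

Maslov 2 discs on $L_1$ have area $E=2K_1\le2K_2\le A(L_2)$. Apply Proposition 3 to $L_2$ and $E$, with $U$ disjoint from $L_1$. Choose $J$ as in (S1) for $L_1$, with $J=J_U$ on $U$. Then $\operatorname{ev}(\mathcal D)$ misses $L_2$.

By Proposition 4, some $\operatorname{ev}:\mathcal M_b\to L_1$ has degree $d\ne0$. Since $\mathcal M_b=\partial\mathcal D_b$,
$$d\,[L_1]=\operatorname{ev}_*[\partial\mathcal D_b]=0\quad\text{in }H_n(X\setminus L_2;\mathbb Z).$$
This group is torsion-free, so $[L_1]=0$. ∎

## 5. Unknotting

We deduce the unknotting theorem by the push-off argument of [DE], which follows the scheme of [Bo]. Let $T^\circ$ be $T^n=\mathbb R^n/\mathbb Z^n$ with a small open ball removed. Let $V$ be the Stiefel manifold of $(n+1)$-frames in $\mathbb R^{2n}$. We use the following case of a classical theorem.

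> **Haefliger–Hirsch [HH].** Let $n\ge4$ and let $f:T^n\to\mathbb R^{2n}$ be an embedding. Suppose that $v$ is a nowhere-zero normal field whose push-off is null-homologous in the complement of $f(T^n)$. Then the isotopy class of $f$ is determined by the homotopy class of $(\partial_1f,\dots,\partial_nf,v):T^\circ\to V$.

**Theorem 5.** *Let $f_0,f_1:T^n\to\mathbb C^n$ be monotone Lagrangian embeddings. They are smoothly isotopic if*

*(a) $n\ge4$ and they are homotopic through Lagrangian immersions, or*

*(b) $n\ge5$.*

Part (a) is [DE, Theorem B], and part (b) for odd $n$ is [DE, Corollary C]. For even $n$, a construction of non-isotopic monotone tori was proposed in [DE, §8]. The arXiv version notes that this construction contains errors and refers to an erratum. I have not seen the erratum and claim no priority for the even case of (b).

*Proof.* Let $f$ be $K$-monotone, with image $L$. Represent its Maslov class by a constant 1-form $\eta$. By Proposition 4, $\eta\ne0$. For small $\varepsilon>0$, the graph of $-\varepsilon\eta$ in a Weinstein neighbourhood is a torus disjoint from $L$. It has Maslov class $[\eta]$ and area class $(K-\varepsilon)[\eta]$. By Theorem 1 it is null-homologous in $\mathbb C^n\setminus L$.

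The form $\omega$ identifies the normal field $i\,\partial_1f$, up to sign, with the 1-form $g(\partial_1,\cdot)$, where $g$ is the induced metric. This form is linearly homotopic to $dq_1$ through nowhere-zero forms. Since $n\ge2$, any two nonzero constant forms are also homotopic through nowhere-zero forms. So the push-off along $i\,\partial_1f$ is null-homologous, and the isotopy class of $f$ is determined by the homotopy class of
$$s_f=(\partial_1f,\dots,\partial_nf,\ i\,\partial_1f):T^\circ\to V .$$
This formula makes sense for every Lagrangian immersion, which proves (a).

For (b) we show that $s_f$ is null-homotopic. The space $V$ is $(n-2)$-connected, and $T^\circ$ retracts onto the $(n-1)$-skeleton of $T^n$. So the only obstruction lies in $H^{n-1}(T^\circ;\pi_{n-1}V)$.

The map $(\partial_1f,\dots,\partial_nf):T^\circ\to GL(n,\mathbb C)$ is the clutching function of a complex vector bundle over the suspension $\Sigma T^\circ$. Our obstruction suspends to the primary obstruction to finding $n+1$ real-independent sections of this bundle. To see this, take the constant frame $(e_1,\dots,e_n,ie_1)$ on one cone and try to extend it over the other.

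The space $\Sigma T^\circ$ is homotopy equivalent to a wedge of spheres, by the usual splitting of a suspended product. By naturality, it is enough to show that this obstruction vanishes for complex rank $n$ bundles over $S^n$.

For odd $n$ these bundles are trivial, by Bott periodicity. For $n=2k$ the obstruction is $w_n=c_k\bmod2$ [MSt, §§12, 14]. By Bott's integrality theorem, $c_k$ of a bundle over $S^{2k}$ is divisible by $(k-1)!$. This number is even for $k\ge3$. ∎

## 6. Lagrangians other than tori

In [DE], $L_2$ may be any Lagrangian admitting a metric without contractible closed geodesics. SFT is not needed for this either. Lemma 2 and a length–area estimate, in the spirit of [Ho], suffice.

**Proposition 6.** *Proposition 3 holds for every Lagrangian $L$ that admits a metric with no nonconstant contractible closed geodesic.*

*Proof.* Scale the metric so that $U=\{r\le2\}$, where $r=|p|$, is a Weinstein neighbourhood as small as we wish. Off the zero section write $\lambda=r\alpha$, where $\alpha$ is the contact form on $M=\{r=1\}$. Its Reeb field $Y$ generates the geodesic flow. Let $\Pi$ be the projection onto $\xi=\ker\alpha\subset TM$ along $\partial_r$ and $Y$. Fix a $d\alpha$-compatible complex structure $J_\xi$ on $\xi$, and give $\xi$ the associated norm.

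For $N\ge1$, choose $J_N$ near $U$ that is independent of $N$ on $\{r\le\frac12\}$ and satisfies
$$J_N|_\xi=J_\xi,\qquad J_N\partial_r=NY\qquad\text{on }\{1\le r\le2\}.$$
We claim that $J_U=J_N$ works for large $N$. If not, then for arbitrarily large $N$ there is a disc $u$ as in Proposition 3 with $u(z_0)\in L$.

Put $f=r\circ u$. For a regular value $s\in(1,2)$, let $S_s$ be the component of $\{f\le s\}$ containing $z_0$. Since $\alpha\circ J_N=N\,dr$, the form $u^*\alpha$ is positive on $\partial S_s$. By Lemma 2, $S_s$ is a disc. So $u|_{\partial S_s}$ gives a loop $\gamma_s$ in $M$ whose projection to $L$ is contractible. Moreover,
$$\delta\le\int_{S_s}u^*\omega=s\int_{\gamma_s}\alpha\le E .$$
Here $\delta>0$ comes from the monotonicity lemma for holomorphic curves [Gr], applied at $u(z_0)$ inside $\{r\le\frac12\}$. It is independent of $N$.

On $\{1<f<2\}$ the map $\Pi\,du$ is complex linear. Using operator norms, we have there
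$$u^*\omega=\bigl(N|df|^2+f\,|\Pi\,du|^2\bigr)\,dA\ \ge\ 2\sqrt N\,|df|\,|\Pi\,du|\,dA .$$
The coarea formula gives
$$\int_1^2\Bigl(\int_{\{f=s\}}|\Pi\,du|\,d\ell\Bigr)ds\le\frac{E}{2\sqrt N}.$$
Choose a regular value $s$ for which the inner integral is at most $E/\sqrt N$. Parametrise $\gamma=\gamma_s$ so that $\alpha(\dot\gamma)=1$. Its period lies in $[\delta/2,E]$, and
$$\int|\dot\gamma-Y(\gamma)|\,dt=\int|\Pi\dot\gamma|\,dt\le E/\sqrt N .$$

Let $N\to\infty$. Pass to a subsequence along which the periods and initial points converge. By Gronwall's inequality, the loops converge uniformly to a closed orbit of $Y$ of positive period. Its projection to $L$ is a nonconstant closed geodesic. It is contractible, being a uniform limit of contractible loops. This is a contradiction. ∎

With Proposition 6 in place of Proposition 3, the proof in §4 gives the following.

**Theorem 7.** *Let $L_1,L_2$ be disjoint Lagrangians in a subcritical Stein manifold $X$, where $L_1$ is a $K_1$-monotone torus. Suppose that $L_2$ has a metric with no nonconstant contractible closed geodesic, that $H^{n-1}(L_2;\mathbb Z)$ is torsion-free, and that $A(L_2)\ge2K_1$. Then $[L_1]=0$ in $H_n(X\setminus L_2;\mathbb Z)$.*

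For $X=\mathbb C^n$, the conclusion also holds when $L_1$ is any $K_1$-monotone, orientable, spin Lagrangian whose universal cover has no mod 2 homology in odd degrees. For such $L_1$ and generic $J$, some component of $\mathcal M$ has nonzero degree over $L_1$, by [Da] and [EK]. Using this in place of Proposition 4 gives the general unlinking theorem of [DE, §5]. This last extension still relies on Floer theory through [Da], but it no longer uses SFT.
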